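\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[portrait,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{\roman*)}}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sech}{sech}

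\begin{document}
\title[Free energy and magnetization in the SKFI model]{Finite-size Parisi formula and magnetization fluctuations for the Sherrington--Kirkpatrick model with ferromagnetic interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05, 82B44; Secondary: 82D30.}
\keywords{Spin glass, Parisi formula, Central limit theorem, Magnetization, Log-concavity.}

\begin{abstract}
We consider the Sherrington--Kirkpatrick model, and its mixed even $p$-spin extensions, with an external field and a Curie--Weiss interaction, at an arbitrary positive temperature. We prove that throughout the magnetized phase the mean free energy is within $O(N^{-4/7}\ln N)$ of the Parisi formula. This error is smaller than the fluctuations, and we obtain a central limit theorem centered at the Parisi formula itself, with a closed expression for the variance. The earlier theorems of Chen, Dey, and Panchenko and of Dey and Kang are centered at the unknown finite-size mean. We also find the order of the fluctuations of the magnetization. Outside a set of fields, or of couplings, of arbitrarily small measure, it is exactly $N^{-1/2}$. The classical bound is $N^{-1/4}$. None of these results assumes replica symmetry.
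\end{abstract}
\maketitle
\setcounter{tocdepth}{1}\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

Adding a Curie--Weiss term to the Sherrington--Kirkpatrick (SK) Hamiltonian~\cite{SK75} gives the SKFI model, the basic mean-field model in which ferromagnetic order competes with frustration. For spherical spins, Baik and Lee~\cite{BL17} proved that in the ferromagnetic phase the free energy equals its limit plus a Gaussian term of order $N^{-1/2}$. For Ising spins, Gaussian fluctuations were proved by Chen, Dey, and Panchenko~\cite{CDP17} in an external field, and by Dey and Kang~\cite{DK26} in the ferromagnetic phase.

The Ising theorems leave two questions open. First, they describe the free energy relative to its mean at size $N$. They do not say how far it is from the Parisi formula, because the mean might differ from its limit by more than the fluctuations. Second, they say nothing about the fluctuations of the order parameter, the magnetization. Both questions are understood at high temperature, where the overlap concentrates and the cavity method applies. The magnetized phase, however, contains a region of broken replica symmetry~\cite{Ton02}, where that method is not available.

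We answer the first question at all temperatures (Theorems~\ref{thm:rate} and~\ref{thm:clt}). For the second, we determine the order of the fluctuations at all temperatures and for most values of the field or the coupling (Theorem~\ref{thm:mag}).

\subsection{The model}\label{subsec:model}
Let $\xi(x)=\sum_{p\ge2}\beta_p^2x^p$, where $\beta_p=0$ for odd $p$ and $0<\sum_p2^p\beta_p^2<\infty$. Let $H$ be the centered Gaussian process on $\Sigma_N=\{-1,1\}^N$ with covariance
\[
\E H(\sigma)H(\tau)=N\xi(R_{\sigma,\tau}),\qquad R_{\sigma,\tau}=\frac{\sigma\cdot\tau}{N}.
\]
For a coupling $\gamma\ge0$ and a field $h\in\R$, set
\[
m(\sigma)=\frac1N\sum_{i}\sigma_i,\qquad V(m)=hm+\frac\gamma2m^2,\qquad
F_N=\frac1N\ln\sum_{\sigma\in\Sigma_N}e^{H(\sigma)+NV(m(\sigma))}.
\]
We write $\bar F_N=\E F_N$. The Gibbs measure is $G_N$ and its average is $\la\cdot\ra$. When $\gamma=0$ we also write $F_N^{SK}(h)$ for $F_N$. By spin-flip symmetry we assume $h\ge0$, except in Theorem~\ref{thm:mag}(ii).

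The SK model at inverse temperature $\beta$ is the case $\xi(x)=\beta^2x^2/2$. Omitting its diagonal couplings changes $NF_N$ by a centered Gaussian variable of bounded variance, which affects none of our statements.

\subsection{Limiting free energy and the magnetized phase}\label{subsec:limit}
For $n\in[0,1)$, let $\cZ_n$ be the set of non-decreasing right-continuous functions $\zeta:[0,1]\to[n,1]$ with $\zeta(1)=1$. For $\zeta\in\cZ_0$, let $\Phi_\zeta$ solve
\[
\partial_q\Phi_\zeta+\frac{\xi''(q)}2\big(\partial_x^2\Phi_\zeta+\zeta(q)(\partial_x\Phi_\zeta)^2\big)=0,\qquad\Phi_\zeta(1,x)=\ln2\cosh x,
\]
and put
\[
\cP(\zeta,x)=\Phi_\zeta(0,x)-\frac12\int_0^1q\,\xi''(q)\zeta(q)\,dq,\qquad F^{SK}(x)=\min_{\zeta\in\cZ_0}\cP(\zeta,x).
\]
The Parisi formula~\cite{Gue03,Tal06} states that $\E F_N^{SK}(x)\to F^{SK}(x)$. The minimizer $\zeta_x$ is unique~\cite{AC15} and is the distribution function of the Parisi measure. Let $d$ be the smallest point in the support of that measure. With $z$ standard Gaussian, define
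\begin{equation}\label{eq:nu}
\nu(x)=\var\Big(\Phi_{\zeta_x}\big(d,\,x+\sqrt{\xi'(d)}\,z\big)\Big)-d\,\xi'(d)+\xi(d).
\end{equation}
Lemma~\ref{lem:scalar} shows that $F^{SK}$ is differentiable and that $\nu(x)>0$ for $x\ne0$.

Chen~\cite{Che14} proved that $\bar F_N$ converges to
\[
F=\max_{m\in[-1,1]}\phi(m),\qquad\phi(m)=F^{SK}(\gamma m+h)-\frac\gamma2m^2 .
\]
Let $\Omega$ be the set of maximizers. The central limit theorem of~\cite{DK26} assumes that $\Omega$ is one point or a symmetric pair. This is always the case.

\begin{prop}\label{prop:max}
Let $\gamma>0$ and $h\ge0$. There is $\mu\in[0,1)$ such that $\Omega=\{\mu\}$ if $h>0$ and $\Omega=\{-\mu,\mu\}$ if $h=0$. It satisfies $\mu=(F^{SK})'(\gamma\mu+h)$, and $\mu>0$ if $h>0$. Moreover, for some $c>0$,
\[
\phi(m)\le F-c\,(m-\mu)^2(m+\mu)^2,\qquad m\in[0,1].
\]
\end{prop}

For $\gamma=0$ we define $\mu=(F^{SK})'(h)$. In all cases we call $h_*=\gamma\mu+h$ the effective field. The \emph{magnetized phase} is the set of parameters with $\mu>0$. It contains all parameters with $h>0$. For the SK model with $h=0$ it is the region $\gamma>\max(1,\beta)$, by~\cite{DK26,Lop26,Pei26}.

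\subsection{Main results}\label{subsec:main}
Throughout, $N\ge2$ and
\[
\eps_N=N^{-4/7}\ln N .
\]
What matters is that $\eps_N=o(N^{-1/2})$.

\begin{thm}[Finite-size Parisi formula]\label{thm:rate}
Suppose that $\mu>0$ or $\beta_2\ne0$. Then $|\bar F_N-F|\le C\eps_N$, where $C=C(\xi,\gamma,h)$.
\end{thm}

For the SK model this covers every $(\beta,\gamma,h)$, including all phase boundaries.

\begin{thm}[Fluctuations about the Parisi formula]\label{thm:clt}
Suppose that $\mu>0$. Then
\[
\sqrt N\,(F_N-F)\overset d\longrightarrow\mathcal N\big(0,\nu(h_*)\big).
\]
Moreover, $\E\big|F_N-F_N^{SK}(h_*)+\gamma\mu^2/2\big|\le C\eps_N$.
\end{thm}

The first statement is new already for $\gamma=0$. The proof uses neither Stein's method nor disorder chaos. Comparing with~\cite[Theorem~2]{CDP17}, we find that the variance given there, an integral over the fixed points of a family of disorder chaos equations, equals the closed expression~\eqref{eq:nu}.

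\begin{thm}[Fluctuations of the magnetization]\label{thm:mag}
Fix $r\ge1$ and $\eps>0$.
\begin{enumerate}
\item \textup{(Every magnetized point.)} If $\mu>0$, then $\E\big\la\big||m|-\mu\big|^r\big\ra\le C\eps_N^{r/2}$, where $C=C(\xi,\gamma,h,r)$.
\item \textup{(Most fields.)} For every $\gamma\ge0$ and every $N$ there is a set $B\subset\R$ of Lebesgue measure at most $\eps$ such that
\[
\E\big\la|m-\E\la m\ra|^r\big\ra\le CN^{-r/2}\qquad\text{for all }h\in\R\setminus B.
\]
Here $C=C(\xi,r,\eps)$.
\item \textup{(Most couplings.)} Let $h=0$, and suppose that $\mu>0$ at $\gamma=\gamma_0$. For every $N$ there is a set $B\subset\R$ of Lebesgue measure at most $\eps$ such that
\[
\E\big\la\big||m|-\E\la|m|\ra\big|^r\big\ra\le CN^{-r/2}\qquad\text{for all }\gamma\in[\gamma_0,\infty)\setminus B.
\]
Here $C=C(\xi,\gamma_0,r,\eps)$.
\item \textup{(Lower bound.)} For all parameters, with probability at least $1-e^{-N}$,
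\[
\max_{x}G_N(m=x)\le CN^{-1/2},\qquad C=C(\xi,\gamma,h).
\]
\end{enumerate}
\end{thm}

Parts (ii) and (iii) bound the thermal and the sample-to-sample fluctuations together. By part (iv), the order $N^{-1/2}$ in them is exact.

\begin{rem}[What is not proved]
The sets $B$ depend on $N$. At a prescribed magnetized point we only have the exponent $2/7$ of part (i), although we expect $1/2$. We do not obtain a limit law for the magnetization. We do not expect the exponent $4/7$ in Theorem~\ref{thm:rate} to be optimal.
\end{rem}

\subsection{Related results}\label{subsec:related}
\textbf{Replica symmetric region.} At high temperature, the central limit theorem with explicit centering is due to Guerra and Toninelli~\cite{GT02}, and~\eqref{eq:nu} reduces to their variance. See~\cite{Tal11} for the cavity method and~\cite{KN26} for the de Almeida--Thouless region.

\textbf{Zero field.} For the SK model with $\gamma=h=0$, Aronow and Lopatto~\cite{AL26} proved the rate $N^{-1/2}$ at all temperatures. For $\beta>1$ they improved it to $N^{-2/3}$, using the structure of the zero-field Parisi measure. In that case their bound is better than ours. The fluctuations of $F_N$ are then of order $N^{-5/6}$ and have a limit law~\cite{OAI26}. With a non-zero field or magnetization, we know of no earlier $o(N^{-1/2})$ bound that is valid when replica symmetry is broken.

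\textbf{Magnetization.} Chen~\cite{Che14} proved that $m$ concentrates on $\Omega$. The usual argument from convexity and Gaussian concentration, familiar from the Ghirlanda--Guerra identities~\cite{Pan13}, bounds its fluctuations by $N^{-1/4}$ for most fields. That argument cannot do better in the magnetized phase, since there the free energy does fluctuate at order $N^{-1/2}$.

\textbf{Methods and their sources.} Conditionally on a Gibbs sample, the Gaussian disorder has a strongly log-concave law. Aronow and Lopatto~\cite{AL26} combined this with gauge symmetry to obtain a quantitative form of Talagrand's formula for fractional moments~\cite{Tal07}. A field destroys gauge symmetry, but on a slice of fixed magnetization the permutations of sites can replace it. This observation is used by Boursier and Mourrat~\cite{BM26}; see also~\cite{CHI26}. Proposition~\ref{prop:slice} carries the argument of~\cite{AL26} over to slices and general mixtures. The minimization at finite $N$, the statistic $L_q$, and the use of quantiles in its proof all come from~\cite{AL26}.

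The resulting bound for the $n$-th moment deteriorates as $n\to0$, and by itself it stops at the scale $N^{-1/2}$. We pass that scale by expanding the constrained Parisi problem to second order in $n$ and extrapolating from $n=N^{-2/7}$. The extrapolation uses a convexity theorem of Chen~\cite{Che23}, which~\cite{AL26} also use at zero field. The same expansion gives the central limit theorem and~\eqref{eq:nu}.

The results on the magnetization rest on a separate estimate, Proposition~\ref{prop:incr}. The log-partition function of each slice fluctuates on a scale up to $\sqrt N$, but the difference between neighboring slices fluctuates by only $O(N^{-1/2})$. Thus the disorder changes the relative weights of the slices in a window of width $N^{-1/2}$ by bounded factors.

\subsection{Organization and notation}\label{subsec:org}
Section~\ref{sec:parisi} collects facts about the Parisi equation and proves Proposition~\ref{prop:max}. Section~\ref{sec:slice} computes the fractional moments of one slice, and Section~\ref{sec:compare} compares different slices. Section~\ref{sec:free} proves Theorems~\ref{thm:rate} and~\ref{thm:clt}. Section~\ref{sec:mag} proves Theorem~\ref{thm:mag}.

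We realize $H(\sigma)=g\cdot v_\sigma$, where $g$ is standard Gaussian in $\R^{\Sigma_N}$ and the $v_\sigma$ are the columns of the positive square root of the covariance matrix. Permutations of the sites then act orthogonally on $g$ and equivariantly on the $v_\sigma$. For $0\le k\le N$, let $\Sigma^k$ be the set of configurations with $k$ positive spins, and set
\[
m_k=\frac{2k}N-1,\qquad Z_k=\sum_{\sigma\in\Sigma^k}e^{H(\sigma)},\qquad a_k=\E\ln Z_k,\qquad D_k=\ln Z_k-a_k .
\]
Since $\xi$ is even, $Z_k=Z_{N-k}$. The constants $c,C$ do not depend on $N$ unless we say so.

We use two facts about a probability density $e^{-W}$ on a Euclidean space with $\nabla^2W\succeq I$. The Brascamp--Lieb inequality~\cite{BL76} states that
\[
\var f\le\E\,\nabla f^{\mathsf T}(\nabla^2W)^{-1}\nabla f .
\]
Also, such a law is a $1$-Lipschitz image of the standard Gaussian law~\cite{Caf00}. It therefore satisfies Gaussian concentration and Pisier's inequality~\cite{Pis86},
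\begin{equation}\label{eq:pisier}
\|f-\E f\|_r\le C_r\big\||\nabla f|\big\|_r,\qquad r\ge1 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Parisi equation and the proof of Proposition~\ref{prop:max}}\label{sec:parisi}

\subsection{The interpolating functional}\label{subsec:interp}
Fix a non-empty set $\Sigma\subseteq\Sigma_N$, $s\in[0,1]$, $n\in[0,1)$, and $\zeta\in\cZ_n$. Write $\zeta(q)=n+\rho([0,q])$, where $\rho$ is a measure of mass $1-n$ on $[0,1]$, and let $b=(1-s)\xi''$. Let $U(q,x)=U(q,x;g)$, $x\in\R^N$, solve
\begin{equation}\label{eq:pde}
\partial_qU+\frac b2\big(\Delta U+\zeta|\nabla U|^2\big)=0,\qquad U(1,x)=\ln\sum_{\sigma\in\Sigma}e^{\sqrt sH(\sigma)+x\cdot\sigma}.
\end{equation}
Derivatives are in $x$ unless indicated otherwise. On an interval where $\zeta$ equals a constant $z>0$, the function $e^{zU}$ solves a heat equation. This defines $U$ for step functions, and general $\zeta$ are handled by approximation in $L^1$.

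We recall the standard regularity properties; see~\cite{AC15,JT16} and~\cite[Section~2]{AL26}. The function $U$ is smooth and jointly convex in $(x,g)$. Its derivatives of positive order in $(x,g)$ are bounded. Both $U$ and these derivatives are continuous in $q$, and are Lipschitz in $\zeta\in L^1$ for the supremum norm. Convexity follows from H\"older's inequality for step functions. The bounds follow by differentiating~\eqref{eq:pde} and applying the maximum principle and Gronwall's inequality. Their constants depend on $N$ and $\xi$ but not on $\zeta$.

Define
\[
\cJ_s(\zeta)=\frac1{nN}\ln\E e^{nU(0,0)}-\frac{1-s}2\int_0^1q\,\xi''(q)\zeta(q)\,dq,
\]
where the first term means $N^{-1}\E U(0,0)$ if $n=0$.

We define a law $\bP$ of a triple $(g,X,\sigma)$ in three steps. The Gaussian law of $g$ is tilted by $e^{nU(0,0)}$. Given $g$, the path $X$ solves
\[
dX_q=b\,\zeta\,\nabla U(q,X_q)\,dq+\sqrt b\,dW_q,\qquad X_0=0,
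\]
with $W$ a standard Brownian motion in $\R^N$. Given $(g,X)$, the configuration $\sigma\in\Sigma$ has weight proportional to $e^{\sqrt sH(\sigma)+X_1\cdot\sigma}$.

By Girsanov's theorem and~\eqref{eq:pde}, the density of $X$ with respect to the driftless process is $\exp\int_0^1\zeta\,dU(q,X_q)$. Integrating by parts, the density of $\bP$ with respect to the Gaussian law of $(g,X)$ and counting measure in $\sigma$ is proportional to
\begin{equation}\label{eq:density}
\exp\Big(\sqrt s\,H(\sigma)+X_1\cdot\sigma-\int U(q,X_q)\,\rho(dq)\Big).
\end{equation}
Let $\cF_q$ be generated by $g$ and $(X_t)_{t\le q}$, and set
\[
M_q=\nabla U(q,X_q),\quad A_q=\nabla^2U(q,X_q),\quad K_q=\cov(\sigma\mid\cF_q),\quad\Gamma(q)=\frac1N\bE|M_q|^2 .
\]
Let $R_q$ be the overlap of two configurations sampled independently from $\bP(\sigma\in\cdot\mid\cF_q)$. Finally, put
\[
\Pi(q)=\int_q^1\xi''(t)\big(\Gamma(t)-t\big)\,dt .
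\]

\begin{lem}\label{lem:calculus}
The following hold.
\begin{enumerate}
\item $M_q=\bE[\sigma\mid\cF_q]$ and $\zeta(q)K_q\preceq A_q\preceq K_q$. The function $\Gamma$ is $C^1$, with $\Gamma'(q)=N^{-1}b(q)\,\bE\tr A_q^2$.
\item If $\zeta'\in\cZ_n$ corresponds to the measure $\rho'$, then
\[
\cJ_s(\zeta')-\cJ_s(\zeta)=\frac{1-s}2\int\Pi\,d(\rho'-\rho)+O\big(\|\zeta'-\zeta\|_1^2\big),
\]
with a constant depending on $N$ and $\xi$. In particular, if $s<1$ and $\zeta$ minimizes $\cJ_s$ on $\cZ_n$, then $\rho$ is supported on the set where $\Pi$ is minimal.
\item For $0<s<1$,
\[
\partial_s\cJ_s(\zeta)=-\frac12\int\bE\big[\xi(R_q)-\xi(q)-\xi'(q)(R_q-q)\big]\,\rho(dq).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Differentiating~\eqref{eq:pde} and applying It\^o's formula gives $dM=\sqrt b\,A\,dW$ and shows that $A_q+\int_0^qb\zeta A^2$ is a martingale. Since $M_1=\bE[\sigma\mid\cF_1]$ and $A_1=K_1$,
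\begin{equation}\label{eq:AK}
A_q=\bE\Big[K_1+\int_q^1b\,\zeta A_t^2\,dt\,\Big|\,\cF_q\Big],\qquad K_q=\bE\Big[K_1+\int_q^1b\,A_t^2\,dt\,\Big|\,\cF_q\Big].
\end{equation}
All claims in (i) follow. In the same way, $\nabla_gU(q,X_q)=\sqrt s\,\bE[v_\sigma\mid\cF_q]$.

(ii) Let $\mathcal L=\partial_q+\frac b2\Delta+b\zeta\nabla U\cdot\nabla$, and let $U'$ be the solution for $\zeta'$. The difference $Y=U'-U$ vanishes at $q=1$ and satisfies
\[
\mathcal LY=-\frac b2\big((\zeta'-\zeta)|\nabla U'|^2+\zeta|\nabla Y|^2\big).
\]
Both $Y$ and $\nabla Y$ are $O(\|\zeta'-\zeta\|_1)$. It\^o's formula then gives
\[
\cJ_s(\zeta')-\cJ_s(\zeta)=\frac{1-s}2\int_0^1\xi''(q)(\Gamma(q)-q)(\zeta'-\zeta)(q)\,dq+O\big(\|\zeta'-\zeta\|_1^2\big).
\]
The stated form follows from Fubini's theorem. For the last claim, move $\rho$ toward a point mass.

(iii) We have $\mathcal L\,\partial_sU=\frac{\xi''}2(\Delta U+\zeta|\nabla U|^2)$. So the $s$-derivative of the first term of $\cJ_s$ equals
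\[
\frac{\bE H(\sigma)}{2N\sqrt s}-\frac1{2N}\int_0^1\xi''(q)\,\bE\big[\tr A_q+\zeta(q)|M_q|^2\big]\,dq .
\]
Gaussian integration by parts in~\eqref{eq:density} gives $\bE H(\sigma)=N\sqrt s\,\big(\xi(1)-\int\bE\xi(R_q)\,\rho(dq)\big)$. By~\eqref{eq:AK},
\[
\frac1N\bE\tr A_q=1-\Gamma(1)+\int_q^1\zeta\,d\Gamma=1-\zeta(q)\Gamma(q)-\int_{(q,1]}\Gamma\,d\rho .
\]
Hence the second term above is $-\frac12\big(\xi'(1)-\int\xi'\,\Gamma\,d\rho\big)$. With $\theta(q)=q\xi'(q)-\xi(q)$, the derivative of the last term of $\cJ_s$ is $\frac12\big(\theta(1)-\int\theta\,d\rho\big)$. Add the three terms and use $\bE R_q=\Gamma(q)$.
\end{proof}

\subsection{The constrained Parisi problem}
The functional $\cP(\cdot,x)$ is the case $N=1$, $\Sigma=\Sigma_1$, $s=n=0$ of the above, with the terminal condition translated by $x$. Parts (i) and (ii) of Lemma~\ref{lem:calculus} apply to it. In particular, $\Phi_\zeta(q,\cdot)$ is even, $|\partial_x\Phi_\zeta|<1$, and $0<\partial_x^2\Phi_\zeta\le1$.

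We also use the representation of Auffinger and Chen~\cite{AC15}:
\[
\Phi_\zeta(0,x)=\max_u\E\Big[\ln2\cosh\Big(x+\int_0^1\xi''\zeta u\,dq+\int_0^1\sqrt{\xi''}\,dW\Big)-\frac12\int_0^1\xi''\zeta u^2\,dq\Big],
\]
where $u$ ranges over progressively measurable processes with $|u|\le1$. It shows that $\cP$ is jointly convex in $(\zeta,x)$.

\begin{lem}\label{lem:scalar}
The function $F^{SK}$ is even, convex, and differentiable. Its derivative $\mu_x=\partial_x\Phi_{\zeta_x}(0,x)$ lies in $(-1,1)$ and has the sign of $x$, and
\begin{equation}\label{eq:semiconcave}
F^{SK}(x+\delta)\le F^{SK}(x)+\mu_x\delta+\delta^2/2 .
\end{equation}
We have $\nu(x)\ge0$, with strict inequality for $x\ne0$. For $n\in[0,1)$, $\zeta\in\cZ_n$, and $\lambda\in\R$,
\begin{align}
\cP(\zeta,\lambda)&\ge F^{SK}(x)+\mu_x(\lambda-x)+n\nu(x)/2,\label{eq:tangent}\\
\cP\big(n+(1-n)\zeta_x,\,x\big)&\le F^{SK}(x)+n\nu(x)/2+Cn^2.\label{eq:trial}
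\end{align}
\end{lem}

\begin{proof}
Let $\Gamma$ and $\Pi$ be associated with $(\zeta_x,x)$. The Parisi measure is supported where $\Pi$ is minimal, so $\min\Pi=\Pi(d)$. On $[0,d)$ we have $\zeta_x=0$. There $X$ has no drift and $\Phi_{\zeta_x}(q,x+X_q)$ is a martingale. Its variance at time $d$ is $\int_0^d\xi''\Gamma$. Therefore
\[
\nu(x)=\int_0^d\xi''(q)(\Gamma(q)-q)\,dq=\Pi(0)-\min\Pi .
\]
If $x\ne0$, then $\Gamma(0)=\mu_x^2>0$, so $\Pi$ decreases strictly near $0$ and $\nu(x)>0$.

A function $\zeta\in\cZ_n$ is the distribution function of $n\delta_0+\rho$, where $\rho$ has mass $1-n$. By Lemma~\ref{lem:calculus}(ii), the derivative of $\cP(\cdot,x)$ at $\zeta_x$ in the direction $\zeta-\zeta_x$ is
\[
\frac12\Big(n\Pi(0)+\int\Pi\,d\rho-\min\Pi\Big)\ge\frac{n\nu(x)}2 .
\]
Joint convexity gives~\eqref{eq:tangent}. For $\zeta=n+(1-n)\zeta_x$ the last display is an equality and $\|\zeta-\zeta_x\|_1\le n$. This gives~\eqref{eq:trial}.

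Inequality~\eqref{eq:semiconcave} follows from $F^{SK}\le\cP(\zeta_x,\cdot)$ and $\partial_x^2\Phi\le1$. Together with~\eqref{eq:tangent} for $n=0$, it shows that $F^{SK}$ is convex and differentiable with derivative $\mu_x$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:max}}
\begin{proof}
We first prove a uniform version of the maximum principle for $w=\partial_x^3\Phi_\zeta$. This function is odd in $x$ and satisfies
\[
\partial_qw+\frac{\xi''}2\partial_x^2w+\xi''\zeta\,\partial_x\Phi_\zeta\,\partial_xw+3\xi''\zeta\,\partial_x^2\Phi_\zeta\,w=0,\qquad w(1,x)=-2\tanh x\sech^2x .
\]
Let $X$ be the diffusion with drift $\xi''\zeta\,\partial_x\Phi_\zeta$ and variance rate $\xi''$, started at $x>0$. Since $\partial_x^2\Phi_\zeta\ge0$, the Feynman--Kac formula gives
\[
-w(0,x)\ge\E\big[2\tanh X_1\sech^2X_1\,;\ X_q>0\text{ for all }q\big].
\]
On the positive half-line the drift lies in $[0,\xi'']$. Consider the event that the driftless process with the same noise stays positive and ends in $[1,2]$. On this event $X$ stays positive and $X_1\in[1,2+\xi'(1)]$. By the reflection principle the event has probability at least $cx$ for $0<x\le\gamma+h$. Thus $w(0,x)\le-cx$ on $[0,\gamma+h]$, uniformly in $\zeta$. With $y=x^2$,
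\[
\frac{d^2}{dy^2}\Phi_\zeta(0,\sqrt y)=\frac1{4x^3}\int_0^xu\,w(0,u)\,du\le-\frac c{12}.
\]
Taking the minimum over $\zeta$, we see that $y\mapsto F^{SK}(\sqrt y)$ is strongly concave on $[0,(\gamma+h)^2]$.

For $m\in[0,1]$ and $y=(\gamma m+h)^2$,
\[
\phi(m)=F^{SK}(\sqrt y)-\frac{y}{2\gamma}+\frac{h\sqrt y}\gamma-\frac{h^2}{2\gamma},
\]
which is strongly concave in $y$. So $\phi$ has a unique maximizer $\mu$ on $[0,1]$, and
\[
\phi(m)\le\phi(\mu)-c\big((\gamma m+h)^2-(\gamma\mu+h)^2\big)^2\le\phi(\mu)-c\gamma^4(m-\mu)^2(m+\mu)^2 .
\]
Since $F^{SK}$ is even and strictly increasing on $[0,\infty)$, we have $\phi(-m)\le\phi(m)$ for $m>0$, with equality exactly when $h=0$. This identifies $\Omega$. Finally, $\phi'(m)=\gamma\big((F^{SK})'(\gamma m+h)-m\big)$ is negative at $m=1$. Hence $\mu<1$ and $\phi'(\mu)=0$. The remaining claims follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fractional moments at fixed magnetization}\label{sec:slice}

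Define
\[
f_k(n)=\frac1{nN}\ln\E Z_k^n\quad(n>0),\qquad f_k(0)=\frac{a_k}N .
\]

\begin{prop}\label{prop:slice}
The following hold, with $C=C(\xi)$.
\begin{enumerate}
\item For all $k$, $n\in[0,1)$, $\zeta\in\cZ_n$, and $\lambda\in\R$, we have $f_k(n)\le\cP(\zeta,\lambda)-\lambda m_k$.
\item If $|m_k|<1$, $\kappa:=\xi''(m_k^2)>0$, and $n\in(0,1)$, then
\[
f_k(n)\ge\inf_{\substack{\zeta\in\cZ_n\\|\lambda|\le C/(1-|m_k|)}}\big\{\cP(\zeta,\lambda)-\lambda m_k\big\}-C\ln N\Big(\frac1{(\kappa N)^{2/3}n^{1/3}}+\frac1{nN}\Big).
\]
\end{enumerate}
\end{prop}

We use the construction of Section~\ref{subsec:interp} with $\Sigma=\Sigma^k$. Note that $\cJ_1(\zeta)=f_k(n)$ for every $\zeta$. Section~\ref{subsec:overlap} bounds the interpolation error. Section~\ref{subsec:proofslice} treats the endpoint $s=0$ and completes the proof. Section~\ref{subsec:extrap} removes the singularity at $n=0$.

\subsection{Concentration of the overlap}\label{subsec:overlap}
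Let $Q(u)=\inf\{q:\zeta(q)\ge u\}$ for $u\in(n,1)$. This function takes values in $\supp\rho$, maps Lebesgue measure to $\rho$, and satisfies $\zeta(Q(u))\ge u$. Following~\cite{AL26}, set
\[
L_q=\frac1N\Big(\sigma\cdot M_q-\frac12|M_q|^2\Big).
\]

\begin{lem}\label{lem:BL}
For every interval $I\subseteq(n,1)$,
\[
\var_{\bP}\Big(\int_IL_{Q(u)}\,du\Big)\le\frac1{N^2}\int_I\bE\tr\big(A_{Q(u)}K_{Q(u)}\big)\,du .
\]
\end{lem}

\begin{proof}
First let $\rho$ have finite support. Let $\omega$ be the vector consisting of $g$ and the normalized increments of $X$ between consecutive points of $\supp\rho\cup\{0,1\}$. For $q\in\supp\rho$ write $(X_q,g)=T_q\omega$, with $T_q$ linear. Let $\mathcal H_q\succeq0$ be the Hessian of $U(q,\cdot)$ in $(x,g)$. By~\eqref{eq:density}, the conditional law of $\omega$ given $\sigma$ has a density $e^{-W}$ with
\[
\nabla^2W=\mathrm{Id}+\int_n^1T_{Q(u)}^{\mathsf T}\mathcal H_{Q(u)}T_{Q(u)}\,du .
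\]
Let $Y=\int_IL_{Q(u)}\,du$. We have $\nabla_\omega L_q=N^{-1}T_q^{\mathsf T}\mathcal H_q(\sigma-M_q,0)$. By the Cauchy--Schwarz inequality, for every vector $e$,
\[
(e\cdot\nabla_\omega Y)^2\le\big(e^{\mathsf T}\nabla^2W\,e\big)\,\frac1{N^2}\int_I(\sigma-M_{Q(u)})^{\mathsf T}A_{Q(u)}(\sigma-M_{Q(u)})\,du .
\]
The Brascamp--Lieb inequality therefore bounds $\var(Y\mid\sigma)$ by $N^{-2}$ times the conditional expectation of the last integral.

Permutations of the sites preserve $\bP$ and $Y$, and they act transitively on $\Sigma^k$. So $\bE[Y\mid\sigma]$ is constant and $\var Y=\bE\var(Y\mid\sigma)$. Conditioning on $\cF_q$ gives $\bE(\sigma-M_q)^{\mathsf T}A_q(\sigma-M_q)=\bE\tr(A_qK_q)$. This proves the lemma for finite support.

In general, approximate $Q$ uniformly by non-decreasing step functions. The corresponding solutions and their first two derivatives converge uniformly. The normalized densities~\eqref{eq:density} converge pointwise, hence in $L^1$. All integrands are bounded, so both sides pass to the limit.
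\end{proof}

\begin{lem}\label{lem:overlap}
Under the assumptions of Proposition~\ref{prop:slice}(ii), let $0<s<1$ and let $\zeta$ minimize $\cJ_s$ on $\cZ_n$. Then
\[
\int\bE(R_q-q)^2\,\rho(dq)\le\frac{C\ln N}{\big((1-s)\kappa N\big)^{2/3}\,n^{1/3}} .
\]
\end{lem}

\begin{proof}
Put $\alpha=(1-s)\kappa$.

\emph{Optimality.} Since $\sum_iM_{q,i}=Nm_k$, we have $\Gamma\ge m_k^2$. Since $\Sigma^k$ has at least two points, $\Gamma(1)<1$. So every minimizer $q$ of $\Pi$ lies in $[m_k^2,1)$, where $\xi''\ge\kappa$. At such a point $\Gamma(q)=q$. For $q>0$ this is the equation $\Pi'(q)=0$, and for $q=0$ it follows from $\Pi'(0)\ge0$. Also $\Gamma'(q)\le1$, since otherwise $\Pi$ would decrease to the right of $q$. By Lemma~\ref{lem:calculus}, for all $q\in\supp\rho$,
\begin{equation}\label{eq:contact}
\Gamma(q)=q,\qquad\zeta(q)^2\,\bE\tr K_q^2\le\zeta(q)\,\bE\tr(A_qK_q)\le\bE\tr A_q^2\le\frac N\alpha .
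\end{equation}
In particular, $\bE L_q=q/2$.

\emph{Dyadic blocks.} Cover $(n,1)$ by the blocks $I_x=(x,2x]\cap(n,1)$, where $x=n,2n,4n,\dots$. Fix $x$ and let $\eta=(\alpha Nx^2)^{-1/2}$. It suffices to show that
\begin{equation}\label{eq:block}
\int_{I_x}\bE\big(R_{Q(u)}-Q(u)\big)^2\,du\le Cx\,\eta^{4/3}\ln N ,
\end{equation}
because $x\eta^{4/3}=(\alpha N)^{-2/3}x^{-1/3}$ can be summed geometrically. The bound is trivial for $\eta>1$, so assume $\eta\le1$. By~\eqref{eq:contact} and Lemma~\ref{lem:BL}, for $u\in I_x$ and every interval $I\subseteq I_x$,
\begin{equation}\label{eq:window}
\bE\tr K_{Q(u)}^2\le N^2\eta^2,\qquad\var\Big(\frac1{|I|}\int_IL_{Q(t)}\,dt\Big)\le\frac{x\eta^2}{|I|} .
\end{equation}
Let $\sigma,\sigma'$ be the two configurations defining $R_q$, and let $L_q,L_q'$ be the corresponding statistics. Then
\[
R_q=L_q+L_q'+\frac1N(\sigma-M_q)\cdot(\sigma'-M_q).
\]
Hence $\bE(R_q-q)^2\le C(\var L_q+\eta^2)$ for $q\in Q(I_x)$.

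\emph{From averages to points.} Divide $[0,1)$ into $J=\lceil\eta^{-2/3}\rceil$ cells of equal length. Their preimages under $Q$ divide $I_x$ into at most $J$ intervals. If $q\le q'$ lie in $Q(I_x)$ and in the same cell, then
\[
L_{q'}-L_q=\mathcal E_{q,q'}+\frac{|M_{q'}-M_q|^2}{2N}\ge\mathcal E_{q,q'},\qquad\mathcal E_{q,q'}=\frac1N(\sigma-M_{q'})\cdot(M_{q'}-M_q).
\]
The variable $|M_{q'}-M_q|^2/N$ is at most $4$ and has mean $q'-q\le\eta^{2/3}$. Conditioning on $\cF_{q'}$, we get
\[
\bE\mathcal E_{q,q'}^2\le\frac1{N^2}\big(\bE\tr K_{q'}^2\big)^{1/2}\big(\bE|M_{q'}-M_q|^4\big)^{1/2}\le2\eta^{4/3}.
\]
Let $u$ lie in one of the $J$ intervals, at distance $\delta>0$ from the nearer endpoint. Averaging the inequality for $L_{q'}-L_q$ gives
\[
\frac1\delta\int_{u-\delta}^u\big(L_{Q(t)}+\mathcal E_{Q(t),Q(u)}\big)\,dt\le L_{Q(u)}\le\frac1\delta\int_u^{u+\delta}\big(L_{Q(t)}-\mathcal E_{Q(u),Q(t)}\big)\,dt .
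\]
The means of both outer terms are within $\eta^{2/3}$ of $Q(u)/2$. By~\eqref{eq:window} and $|L_q|\le3/2$,
\[
\var L_{Q(u)}\le C\eta^{4/3}+C\min\{1,x\eta^2/\delta\}.
\]
The integral of the minimum over one of the $J$ intervals is at most $2x\eta^2(1+\ln\eta^{-2})\le Cx\eta^2\ln N$. Since $J\le2\eta^{-2/3}$, this proves~\eqref{eq:block}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:slice}}\label{subsec:proofslice}
\begin{proof}
At $s=0$, compare $U$ with $\tilde U(q,x)=\sum_i\Phi_\zeta(q,x_i+\lambda)$, the solution for the full cube in the field $\lambda$. Let $\tilde\bP$ be the law associated with $\tilde U$, and set
\[
\pi_q=\tilde\bP(\sigma\in\Sigma^k\mid\cF_q),\qquad Y_q=U(q,X_q)+\lambda Nm_k-\tilde U(q,X_q).
\]
Then $Y_1=\ln\pi_1\le0$ and
\begin{equation}\label{eq:J0}
\cJ_0(\zeta)=\cP(\zeta,\lambda)-\lambda m_k+Y_0/N .
\end{equation}

(i) The comparison principle gives $Y_0\le0$. Since $\xi$ is convex, Lemma~\ref{lem:calculus}(iii) gives $\cJ_1(\zeta)\le\cJ_0(\zeta)$. This is Guerra's bound~\cite{Gue03}.

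(ii) Let $\zeta\in\cZ_n$ be a step function. If $\zeta=z$ on $[q,q')$, then $Y_q=z^{-1}\ln\tilde\bE[e^{zY_{q'}}\mid\cF_q]$. Suppose $Y_{q'}\ge\ln\pi_{q'}/\zeta(q')$. Since $z\le\zeta(q')$ and $\ln\pi_{q'}\le0$, we have $e^{zY_{q'}}\ge\pi_{q'}$, and so $Y_q\ge\ln\pi_q/\zeta(q)$. By backward induction, $Y_0\ge n^{-1}\ln\pi_0$.

We have $|x|\le\Phi_\zeta(0,x)\le|x|+C$. By convexity there is $\lambda$ with $\partial_x\Phi_\zeta(0,\lambda)=m_k$, and it satisfies $|\lambda|\le C/(1-|m_k|)$. For this $\lambda$ the spins are i.i.d.\ with mean $m_k$ under $\tilde\bP$. So $k$ is the most likely number of positive spins, and $\pi_0\ge1/(N+1)$.

Let $\Psi(s)=\min_{\cZ_n}\cJ_s$. The minimum exists because $\cZ_n$ is compact in $L^1$. By~\eqref{eq:J0} and the density of step functions, $\Psi(0)$ is at least the infimum in (ii) minus $\ln(N+1)/(nN)$.

By Lemma~\ref{lem:calculus}(iii), $\Psi$ is Lipschitz. Let $s\in(0,1)$ be a point of differentiability and let $\zeta$ be a minimizer there. The function $\cJ_\cdot(\zeta)$ touches $\Psi$ from above at $s$. Hence
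\[
\Psi'(s)=\partial_s\cJ_s(\zeta)\ge-\frac{\xi''(1)}4\int\bE(R_q-q)^2\,\rho(dq).
\]
Apply Lemma~\ref{lem:overlap} and integrate in $s$. Since $(1-s)^{-2/3}$ is integrable and $\Psi(1)=f_k(n)$, the claim follows.
\end{proof}

\subsection{Extrapolation to small moments}\label{subsec:extrap}
Fix $k_*\ge N/2$ with $|m_{k_*}-\mu|\le1/N$. Define the affine function
\[
\ell(n)=F^{SK}(h_*)-h_*\mu+\frac n2\,\nu(h_*).
\]

\begin{prop}\label{prop:expand}
Suppose that $\mu>0$ or $\beta_2\ne0$. For all large $N$ and all $n\in[0,1)$,
\[
-C\eps_N\le f_{k_*}(n)-\ell(n)\le C(n^2+N^{-1}).
\]
\end{prop}

\begin{proof}
Recall that $\mu=(F^{SK})'(h_*)$. The upper bound follows from Proposition~\ref{prop:slice}(i) with $\lambda=h_*$, together with~\eqref{eq:trial}.

For large $N$, both $1-|m_{k_*}|$ and $\xi''(m_{k_*}^2)$ are bounded away from zero. By~\eqref{eq:tangent}, the infimum in Proposition~\ref{prop:slice}(ii) is at least $\ell(n)-C/N$. Let $n_0=N^{-2/7}$. Since $N^{-2/3}n_0^{-1/3}=N^{-4/7}$ and $(n_0N)^{-1}=N^{-5/7}$, the lower bound holds for $n\ge n_0$.

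Chen~\cite{Che23} proved that if $\varphi$ is convex and Lipschitz and $g$ is standard Gaussian, then $n\mapsto n^{-1}\ln\E e^{n\varphi(g)}$ is convex, with the value $\E\varphi(g)$ at $n=0$. This applies to $\varphi=\ln Z_{k_*}$. For $0\le n<n_0$ we obtain
\[
f_{k_*}(n)\ge2f_{k_*}(n_0)-f_{k_*}(2n_0-n)\ge2\ell(n_0)-\ell(2n_0-n)-C\eps_N-Cn_0^2 .
\]
Since $\ell$ is affine and $n_0^2=N^{-4/7}$, the right side is at least $\ell(n)-C\eps_N$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison of different magnetizations}\label{sec:compare}

The constants in this section depend only on $\xi$ and $r$.

\begin{prop}\label{prop:incr}
For $r\ge1$ and $1\le k\le N$, we have $\|D_k-D_{k-1}\|_r\le C_rN^{-1/2}$.
\end{prop}

\begin{proof}
Since $Z_k=Z_{N-k}$, we may assume $k\ge N/2$. Let $\sigma^i$ be $\sigma$ with spin $i$ flipped, and let $\la\cdot\ra_k$ be the average over $\Sigma^k$ with weights $e^{H}/Z_k$. Every point of $\Sigma^{k-1}$ is obtained from $\Sigma^k$ by one flip in exactly $N-k+1$ ways. So
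\begin{equation}\label{eq:ratio}
\frac{Z_{k-1}}{Z_k}=\frac k{N-k+1}\,\la S\ra_k,\qquad S=\frac1k\sum_{i:\sigma_i=1}e^{Y_i},\qquad Y_i=H(\sigma^i)-H(\sigma).
\end{equation}
In this proof, $\bP$ is the joint law of the standard Gaussian vector $g$ and a sample $\sigma$ from $\la\cdot\ra_k$. Given $\sigma$, the density of $g$ is $e^{-W}$ with
\[
W(g)=\tfrac12|g|^2-g\cdot v_\sigma+\ln Z_k(g)+\text{const},\qquad\nabla^2W\succeq I .
\]
We have $Y_i=g\cdot w_i$, where $w_i=v_{\sigma^i}-v_\sigma$. The covariance formula gives, for $i\ne j$ and every $\tau\in\Sigma_N$,
\[
|w_i|^2\le4\xi'(1),\qquad|w_i\cdot w_j|\le\frac{4\xi''(1)}N,\qquad|w_i\cdot v_\tau|\le2\xi'(1).
\]
In particular, the Gram matrix of the $w_i$ has bounded operator norm. Integration by parts gives $\bE[g\mid\sigma]=v_\sigma-\bE[\la v\ra_k\mid\sigma]$, so $|\bE[Y_i\mid\sigma]|\le4\xi'(1)$. By Gaussian concentration,
\begin{equation}\label{eq:expmom}
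\bE[e^{tY_i}\mid\sigma]\le e^{C(1+t^2)},\qquad t\in\R .
\end{equation}

The bound on the Gram matrix gives $|\nabla_gS|^2\le Ck^{-2}\sum_{i:\sigma_i=1}e^{2Y_i}$. By permutation symmetry, $\bE[S\mid\sigma]=\bE S$. Applying~\eqref{eq:pisier} conditionally on $\sigma$, and then~\eqref{eq:expmom}, we find $\|S-\bE S\|_r\le C_rN^{-1/2}$. Since $\la S\ra_k=\bE[S\mid g]$, the same bound holds for $\la S\ra_k-\bE S$.

By Jensen's inequality, $\bE S\ge c$ and $\la S\ra_k^{-1}\le\big\la k^{-1}\sum_{i:\sigma_i=1}e^{-Y_i}\big\ra_k$. The last quantity is bounded in every $L^r$ by~\eqref{eq:expmom}. Using $|\ln x-\ln y|\le|x-y|(x^{-1}+y^{-1})$ and H\"older's inequality, we conclude that
\[
\big\|\ln\la S\ra_k-\ln\bE S\big\|_r\le C_rN^{-1/2}.
\]
The proposition now follows from~\eqref{eq:ratio}.
\end{proof}

\begin{lem}\label{lem:Theta}
Let $y\in[-1,1]$ and $|m_{k_0}-y|\le1/N$. There is a random variable $\Theta\ge0$, with $\|\Theta\|_r\le C_r$ for all $r\ge1$, such that
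\[
|D_k-D_{k_0}|\le\Theta\,\big(2+\sqrt N|m_k-y|\big)^{6/5}\qquad\text{for all }k .
\]
\end{lem}

\begin{proof}
Take $\Theta=\sum_j|D_j-D_{j-1}|\,(1+|j-k_0|/\sqrt N)^{-6/5}$. The weights sum to at most $C\sqrt N$, so Proposition~\ref{prop:incr} bounds the moments. Telescoping gives $|D_k-D_{k_0}|\le\Theta\,(1+|k-k_0|/\sqrt N)^{6/5}$, which implies the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The free energy: proof of Theorems~\ref{thm:rate} and~\ref{thm:clt}}\label{sec:free}

We may assume that $N$ is large. We first record two bounds on the means. Since $\ell(0)+V(\mu)=F$, Proposition~\ref{prop:expand} gives
\begin{equation}\label{eq:lower}
a_{k_*}+NV(m_{k_*})\ge NF-CN\eps_N .
\end{equation}
For all $k\ge N/2$,
\begin{equation}\label{eq:upper}
a_k+NV(m_k)\le NF-cN(m_k-\mu)^2(m_k+\mu)^2 .
\end{equation}
Indeed, Proposition~\ref{prop:slice}(i) gives $a_k/N\le F^{SK}(\lambda)-\lambda m_k$ for every $\lambda$. If $\gamma>0$, take $\lambda=\gamma m_k+h$ and apply Proposition~\ref{prop:max}. If $\gamma=0$, take $\lambda=h+m_k-\mu$ and apply~\eqref{eq:semiconcave}.

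Since $h\ge0$ and $Z_k=Z_{N-k}$, a slice with $m_k<0$ has no more Gibbs weight than its mirror image. Below, $\Theta$ is given by Lemma~\ref{lem:Theta} with $y=\mu$ and $k_0=k_*$, and $t_k=\sqrt N|m_k-\mu|$.

\subsection{Proof of Theorem~\ref{thm:rate}}
\begin{proof}
Keeping only the slice $k_*$ and using~\eqref{eq:lower}, we get $\bar F_N\ge F-C\eps_N$. For the other direction, use~\eqref{eq:upper} and $m_k+\mu\ge|m_k-\mu|$. Then
\begin{align*}
NF_N&\le\ln(N+1)+NF+D_{k_*}+\max_{k\ge N/2}\Big\{\Theta(2+t_k)^{6/5}-\frac{c\,t_k^4}N\Big\}\\
&\le NF+D_{k_*}+C\big(1+\Theta^{10/7}\big)N^{3/7},
\end{align*}
by Young's inequality. Taking expectations gives $\bar F_N\le F+CN^{-4/7}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}
\begin{proof}
The variable $F_N-N^{-1}\ln Z_{k_*}-V(m_{k_*})$ is non-negative. By Theorem~\ref{thm:rate} and~\eqref{eq:lower}, its mean is at most $C\eps_N$. Hence
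\begin{equation}\label{eq:oneslice}
\E\big|F_N-N^{-1}\ln Z_{k_*}-V(\mu)\big|\le C\eps_N .
\end{equation}
The model with coupling $0$ and field $h_*$ has the same $\mu$, and so the same $k_*$. Subtracting the two instances of~\eqref{eq:oneslice} proves the second statement of the theorem.

Let $W_N=(\ln Z_{k_*}-N\ell(0))/\sqrt N$. For fixed $t\ge0$, Proposition~\ref{prop:expand} with $n=t/\sqrt N$ gives
\[
\ln\E e^{tW_N}=t\sqrt N\big(f_{k_*}(t/\sqrt N)-\ell(0)\big)=\frac{t^2}2\,\nu(h_*)+O\big(t^3N^{-1/2}+t\sqrt N\eps_N\big)\longrightarrow\frac{t^2}2\,\nu(h_*).
\]
The same proposition with $n=0$ gives $\E W_N\to0$. By Gaussian concentration the $W_N$ are therefore uniformly sub-Gaussian. Every subsequential limit has an entire moment generating function, which equals $e^{\nu(h_*)t^2/2}$ for $t\ge0$ and hence for all $t$. Thus $W_N$ converges in law to $\mathcal N(0,\nu(h_*))$. By~\eqref{eq:oneslice}, $\sqrt N(F_N-F)-W_N\to0$ in $L^1$.
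\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The magnetization: proof of Theorem~\ref{thm:mag}}\label{sec:mag}

We use two elementary facts. By Young's inequality, for every $\delta>0$,
\begin{equation}\label{eq:young}
\Theta(2+t)^{6/5}\le\delta t^2+C_\delta\big(1+\Theta^{5/2}\big),\qquad t\ge0 .
\end{equation}
By Markov's inequality, for $T\ge0$,
\begin{equation}\label{eq:moments}
\ln\la e^{\delta T^2}\ra\le\Xi\quad\Longrightarrow\quad\la T^r\ra\le C_{\delta,r}(1+\Xi)^{r/2}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:mag}(i)}
\begin{proof}
Use the notation of Section~\ref{sec:free}. For $k\ge N/2$, compare the slice $k$ with the slice $k_*$. By~\eqref{eq:lower}, \eqref{eq:upper}, and $m_k+\mu\ge\mu>0$,
\[
G_N(|m|=m_k)\le2\exp\big(CN\eps_N-c\,t_k^2+\Theta(2+t_k)^{6/5}\big).
\]
Let $T=\sqrt N\,\big||m|-\mu\big|$. Summing over $k$ and using~\eqref{eq:young}, we get
\[
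\ln\la e^{cT^2/2}\ra\le CN\eps_N+C\big(1+\Theta^{5/2}\big).
\]
Now apply~\eqref{eq:moments} and take expectations.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mag}(ii) and (iii)}
\begin{proof}
Define a deterministic probability measure $\bar G$ on $\{0,\dots,N\}$ by
\[
\bar G(k)=e^{a_k+NV(m_k)-N\psi},\qquad\psi=\frac1N\ln\sum_ke^{a_k+NV(m_k)} .
\]
For any $k_0$, the Gibbs law of the magnetization is a reweighting of $\bar G$:
\begin{equation}\label{eq:reweight}
G_N(m=m_k)=\frac{\bar G(k)\,e^{D_k-D_{k_0}}}{\sum_j\bar G(j)\,e^{D_j-D_{k_0}}} .
\end{equation}

(ii) Fix $\gamma$ and regard $\psi$ as a function of $h\in\R$. It is convex with $|\psi'|\le1$, so $\psi''$ has total mass at most $2$. By the Hardy--Littlewood maximal inequality, the set
\[
B=\big\{h:\ |\psi'(h+\delta)-\psi'(h)|>\Lambda|\delta|\text{ for some }\delta\in\R\big\}
\]
has measure at most $C/\Lambda$. Choose $\Lambda=\Lambda(\eps)$ so that this is at most $\eps$. Let $h\notin B$ and $y=\psi'(h)$. For all $t\in\R$,
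\[
\sum_k\bar G(k)\,e^{t\sqrt N(m_k-y)}=\exp\Big(N\big(\psi(h+t/\sqrt N)-\psi(h)\big)-t\sqrt N\psi'(h)\Big)\le e^{\Lambda t^2/2}.
\]
Integrate over $t$ against $\mathcal N(0,1/(2\Lambda))$. With $T_k=\sqrt N|m_k-y|$ and $\delta=1/(8\Lambda)$, this gives
\begin{equation}\label{eq:subgauss}
\sum_k\bar G(k)\,e^{2\delta T_k^2}\le\sqrt2 .
\end{equation}

Take $k_0$ and $\Theta$ as in Lemma~\ref{lem:Theta} for this $y$, so that $|D_k-D_{k_0}|\le\Theta(2+T_k)^{6/5}$. By Jensen's inequality and~\eqref{eq:subgauss}, the denominator in~\eqref{eq:reweight} is at least $e^{-C\Theta}$. By~\eqref{eq:young} and~\eqref{eq:subgauss},
\[
\sum_k\bar G(k)\,e^{D_k-D_{k_0}+\delta T_k^2}\le e^{C(1+\Theta^{5/2})}.
\]
Therefore $T=\sqrt N|m-y|$ satisfies $\ln\la e^{\delta T^2}\ra\le C(1+\Theta^{5/2})$. By~\eqref{eq:moments}, $\E\la T^r\ra\le C$. Since $y$ is deterministic, it may be replaced by $\E\la m\ra$.

(iii) We may assume that $N$ is large. Now let $h=0$ and regard $\psi$ as a function of $\gamma\in\R$. It is convex with $0\le\psi'\le1/2$. Define $B$ as above.

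Let $F(\gamma_0)$ be the value of $F$ at $\gamma_0$. By~\eqref{eq:lower}, $\psi(\gamma_0)\ge F(\gamma_0)-o(1)$. By Proposition~\ref{prop:slice}(i), $\psi(0)\le F^{SK}(0)+o(1)$. Since $0\notin\Omega$ at $\gamma_0$, we have $F(\gamma_0)>F^{SK}(0)$. Convexity then shows that $y:=\sqrt{2\psi'(\gamma)}\ge y_0>0$ for all $\gamma\ge\gamma_0$, with $y_0$ independent of $N$.

For $\gamma\notin B$, the argument above bounds the exponential moments of $\sqrt N(m_k^2-y^2)/2$ under $\bar G$. Since $\big||m_k|-y\big|\le|m_k^2-y^2|/y_0$, inequality~\eqref{eq:subgauss} holds for $T_k=\sqrt N\,\big||m_k|-y\big|$ with a smaller $\delta$. Since $D_k=D_{N-k}$, Lemma~\ref{lem:Theta} again gives $|D_k-D_{k_0}|\le\Theta(2+T_k)^{6/5}$ for all $k$. The rest of the proof is unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mag}(iv)}
\begin{proof}
Write $H+NV(m)$ as a multilinear polynomial in $\sigma$. Let $h_i(\sigma)$ and $J_{ij}(\sigma)$ be its first and second partial derivatives, so that $J_{ii}=0$.

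The coefficients of the monomials $\prod_{i\in S}\sigma_i$ in $H$ are independent centered Gaussian variables. Their variances $c_{|S|}$ satisfy $\sum_S|S|^4c_{|S|}\le N\sum_pp^4\beta_p^2$. For fixed $\sigma$ and unit vectors $u,u'$, the Cauchy--Schwarz inequality gives
\[
\var\Big(\sum_iu_ih_i\Big)\le C,\qquad\var\Big(\sum_{i,j}u_iu_j'J_{ij}\Big)\le\frac CN .
\]
Take a union bound over $\sigma$ and over a $1/4$-net of the unit sphere. With probability at least $1-e^{-N}$,
\begin{equation}\label{eq:good}
\sum_ih_i(\sigma)^2\le CN\quad\text{and}\quad\|J(\sigma)\|_{\mathrm{op}}\le C\qquad\text{for all }\sigma\in\Sigma_N .
\end{equation}
We work on this event.

Let $\tau_i=\tanh h_i$, which is the conditional Gibbs mean of $\sigma_i$ given the other spins, and let $S=\sum_i(\sigma_i-\tau_i)$. We bound $\la S^2\ra$ as in Chatterjee~\cite{Cha07}. For $i\ne j$, write $\tau_j=\alpha_{ij}+\sigma_i\theta_{ij}$, with $\alpha_{ij}$ and $\theta_{ij}$ independent of $\sigma_i$. Averaging over $\sigma_i$ and using Taylor's theorem,
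\[
\la(\sigma_i-\tau_i)(\sigma_j-\tau_j)\ra=-\la(1-\tau_i^2)\theta_{ij}\ra,\qquad\theta_{ij}=(1-\tau_j^2)J_{ij}+O(J_{ij}^2).
\]
Since $\sum_{i,j}J_{ij}^2\le N\|J\|_{\mathrm{op}}^2$, the bound~\eqref{eq:good} gives $\la S^2\ra\le CN$.

Let $k\ge N/2$. In $\la\mathbf 1_{m\ge m_k}(\sigma_i-\tau_i)\ra$, two configurations that differ only at site $i$ cancel when both satisfy $m\ge m_k$. Therefore
\[
\la\mathbf 1_{m\ge m_k}\,S\ra=\Big\la\mathbf 1_{m=m_k}\sum_{i:\sigma_i=1}(1-\tau_i)\Big\ra .
\]
By~\eqref{eq:good}, at least $N/4$ of the $k$ positive sites have $|h_i|\le C$. So the right side is at least $cN\,G_N(m=m_k)$. The left side is at most $C\sqrt N$. For $k<N/2$, argue in the same way with $\mathbf 1_{m\le m_k}$ and the negative sites.
\end{proof}

\end{document}
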